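\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcounter{theoremcount}
\newcommand{\thrm}{\par\medskip\refstepcounter{theoremcount}%
{\bf Theorem \arabic{theoremcount}.} }
\newcounter{lemmacount}
\newcommand{\lemm}{\par\medskip\refstepcounter{lemmacount}%
{\bf Lemma \arabic{lemmacount}.} }
\newcommand{\proof}{\par\smallskip{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\E}{\mathsf E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cat}{{:}}

\begin{document}
\begin{center}
{\Large The Sharp Threshold For Uniqueness Of Stationary Solution Of
Stochastic Differential Equation With Memory.\\}
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

This paper determines how slowly the drift of a stochastic differential
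equation with infinite memory may forget the past before uniqueness of the
stationary solution is lost. Memory is measured by the integral in Novikov's
condition: one attaches the same future to two different pasts and integrates
the squared difference of the two drifts over $[0,T]$. We prove that this
integral may grow like $c\log T$ with any $c<8$, and that the constant $8$
cannot be improved.

The study of stationary solutions of such equations began in \cite{IN}.
Bakhtin \cite{B}, using a method of \cite{EMS}, proved existence and uniqueness
for dissipative drifts with exponentially fading memory. Bakhtin and Mattingly
\cite{BM} obtained the most general uniqueness criterion we know of. It asks that
the integral over the whole half-line be finite on suitable sets of paths. For
later work on particular classes of equations see \cite{BWY,HMN}.

More is known in discrete time with a finite alphabet, where the stationary
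solutions are called $g$-measures. There uniqueness holds if the variations
$\var_n\log g$ are square summable \cite{JO}, if they are $o(n^{-1/2})$
\cite{JOP}, or if $\limsup\sqrt n\var_n\log g<2$ \cite{BCJO}. It can fail
\cite{BK}, even with variations in $\ell^p$ for a given $p>2$ \cite{BHS}. The
authors of \cite{BCJO} ask whether the constant $2$ is critical, and leave open
whether non-uniqueness is possible with variations $O(n^{-1/2})$. We answer both
questions as well. The rest of this section contains the definitions and
statements. The main result is proved in Section 2, and its sharpness in
Section 3.

We study the equation
\begin{equation}
dX(t)=a(\pi_tX)\,dt+dW(t).\label{sdde}
\end{equation}
Let $C$, $C_-$, $C_+$ be the spaces of continuous $\Rd$-valued functions on
$\R$, $\R_-=(-\infty,0]$, $\R_+=[0,\infty)$, with the locally uniform topology.
The past at time $t$ is $\pi_tX=X(t+\cdot)\in C_-$, and $a:C_-\to\Rd$ is a Borel
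functional. We write $\sigma_A(X)$ and $\sigma_A(dX)$ for the $\sigma$-algebras
generated by the values and by the increments of $X$ on $A\subset\R$.
A functional is {\it local} if it depends on a bounded segment of the path.

As in \cite{B}, a law of $(X,W)$ on $C\times C$ is a {\it solution} if

1. $W$ is a two-sided standard Wiener process in $\Rd$;

2. $\sigma_{(-\infty,t]}(X)\vee\sigma_{(-\infty,t]}(dW)$ and
$\sigma_{[t,\infty)}(dW)$ are independent for each $t$;

3. the integrated form of \eqref{sdde} holds a.s.\ on each bounded interval.

\noindent
It is {\it stationary} if the law of $(X,dW)$ is invariant under time shifts.
Since $X$ determines $W$, we identify a solution with the law of $X$.

Let $\K_R$ be the closed set of all $x\in C$ such that
$$
|x(t)|\le R\log(e+|t|)\quad(t\in\R),\qquad
\int_{-t}^0|x(s)|\,ds\le R(1+t)\quad(t\ge0),
$$
and let $\K_R^-=\pi_0\K_R$. Shifts of bounded size map $\K_R$ into some
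$\K_{R'}$. Put
$$
V_R(T)=\sup\Big\{\int_0^T|a(\pi_tx)-a(\pi_ty)|^2dt:\
x,y\in\K_R,\ x=y\mbox{ on }\R_+\Big\},
$$
and let $V_\infty(T)$ be the same supremum with $C$ in place of $\K_R$. Our main
result is the following.

\thrm\label{main}{\it Assume that the Borel functional $a$ has three properties.

{\rm 1.} For every $R<\infty$,
\begin{equation}
\limsup_{T\to\infty}\frac{V_R(T)}{\log T}<8.\label{memory}
\end{equation}

{\rm 2.} For some $C_1\ge0$ and $C_2>0$,
\begin{equation}
(a(x),x(0))\le C_1-C_2|x(0)|,\qquad x\in C_-.\label{diss}
\end{equation}

{\rm 3.} The functional $a$ is bounded on each set $\K_R^-$.

Then equation {\rm\eqref{sdde}} has exactly one stationary solution.}
\medskip

Given condition 3, each of the following two assumptions implies condition 1.
The first is
\begin{equation}
\limsup_{t\to\infty}\sqrt t\,v(t)<2\sqrt2,\quad
v(t)=\sup\{|a(x)-a(y)|:x=y\mbox{ on }[-t,0]\}.\label{pointwise}
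\end{equation}
The second is that, whenever $x(0)=y(0)$,
\begin{equation}
|a(x)-a(y)|\le\int_0^\infty k(s)|x(-s)-y(-s)|\,ds,\qquad
k(s)=o(s^{-3/2}),\ s\to\infty.\label{lip}
\end{equation}
Indeed, integration by parts gives
$\int_0^\infty(t+s)^{-3/2}|x(-s)-y(-s)|\,ds\le6Rt^{-1/2}$ for $x,y\in\K_R$ and
$t\ge1$, so \eqref{lip} yields $V_R(T)=o(\log T)$.

The theorem of \cite{B} assumes \eqref{lip} with $k(s)=Ke^{-\lambda s}$,
continuity of $a$, quadratic dissipation and $|a(x)|\le C_3|x(0)|$, and it states
uniqueness within a class of restricted growth. It is thus a special case of
Theorem \ref{main}. The advance over \cite{BM} is that the Novikov integral may
diverge. (That paper also allows Lyapunov functions with memory and other sets
of paths, which we do not consider.) The next theorem shows that one cannot go
further.

\thrm\label{sharp}{\it In each of the following cases there is a bounded
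continuous functional $b$ such that {\rm\eqref{sdde}} with $a(x)=-x(0)+b(x)$ has
more than one stationary solution:

{\rm 1.} $d\ge1$ and $V_\infty(T)\le(8+o(1))\log T$ as $T\to\infty$.

{\rm 2.} $d\ge2$ and $v(t)\le108\,t^{-1/2}$ for all $t>0$.}
\medskip

These drifts satisfy conditions 2 and 3. Hence Theorem \ref{main} becomes false
if ``$<8$'' is replaced by ``$\le8$'', and the order $t^{-1/2}$ in
\eqref{pointwise} is exact. We do not determine the best constant in
\eqref{pointwise}, nor whether $3/2$ is the best exponent within the narrower
class \eqref{lip}.

In the discrete setting, a {\it regular $g$-function} is a positive continuous
transition probability $g(\omega_0|\omega_{-1},\omega_{-2},\dots)$ on a finite
alphabet. A {\it $g$-measure} is a stationary law with these conditional
probabilities, and $\var_n\log g$ is the largest oscillation of $\log g$ when
$\omega_0,\dots,\omega_{-n+1}$ are fixed.

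\thrm\label{discrete}{\it A regular $g$-function with
$\limsup\sqrt n\var_n\log g<2\sqrt2$ has a unique $g$-measure. There is a regular
$g$-function on four letters with $\var_n\log g=O(n^{-1/2})$ which has more than
one $g$-measure.}
\medskip

So a finite critical constant exists, as conjectured in \cite{BCJO}, and it is
not $2$.

The principle that an infinite mean time of agreement forces uniqueness comes
from \cite{Ber,JOP,BCJO}. We implement it by stopping a likelihood ratio instead
of coupling fixed blocks. Our examples, like those of \cite{BK,BHS}, are
hierarchies in which long time scales steer short ones. The use of rare patterns
as markers in the first example is borrowed from \cite{BHS}.

\section{Proof of the main result.}

We begin with an a priori bound. Put $U(z)=\exp(C_2\sqrt{1+|z|^2})$.

\lemm\label{tail}{\it Let $dX=\gamma\,dt+dW$ on $\R_+$, where $X,\gamma$ are
adapted to a filtration $(\F_t)$ for which $W$ is a Wiener process, and
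$(\gamma,X)\le C_1-C_2|X|$. There are $c_0,c_2>0$, depending only on $C_1,C_2,d$,
such that
$$
P\Big\{\max_{[t,t+1]}|X|\ge z\,\Big|\,\F_0\Big\}\le
e^{-C_2z}\big(c_0+e^{-c_2t}U(X(0))\big),\qquad t,z\ge0.
$$}

\proof By It\^o's formula, the drift of $U(X)$ is at most
$$
U(X)\Big[C_2\frac{C_1+d/2-C_2|X|}{\sqrt{1+|X|^2}}+\frac{C_2^2}2\Big]
\le c_1-c_2U(X)
$$
for suitable $c_1,c_2>0$. Localization and Fatou's lemma give
$\E[U(X(t))|\F_0]\le c_1/c_2+e^{-c_2t}U(X(0))$. Now apply the maximal inequality,
conditionally on $\F_0$, to the nonnegative supermartingale
$U(X(t+s))+c_1(1-s)$, $s\in[0,1]$.\qed

Let $x\cat\omega$ denote the concatenation of $x\in C_-$ and $\omega\in C_+$ with
$\omega(0)=x(0)$. For $x\in\K_R^-$, condition 3 shows that
$a(\pi_t(x\cat\omega))$ is bounded while $t$ and $\max_{[0,t]}|\omega|$ are
bounded. By Girsanov's theorem and localization, the Cauchy problem with past $x$
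has a weak solution, unique in law. The computation in Lemma \ref{tail} excludes
explosion. Denote the law of this solution on $C_+$ by $P_x$. On bounded
intervals it is equivalent to the Wiener measure started at $x(0)$.

Let $X$ be the solution with zero past, and let $\mu_T$ be the law of
$X(s+\cdot)$, where $s$ is independent of $X$ and uniform on $[0,T]$. These are
the Krylov--Bogolyubov averages.

\lemm\label{temp}{\it There is a function $\eps(R)\to0$, $R\to\infty$, such that
$\mu(\K_R)\ge1-\eps(R)$ whenever $\mu$ is a stationary solution or one of the
measures $\mu_T$.}

\proof In both cases Lemma \ref{tail} gives
\begin{equation}
\mu\Big\{\max_{[t,t+1]}|X|\ge z\Big\}\le ce^{-C_2z},\qquad t\in\R,\label{exptail}
\end{equation}
with $c=c(C_1,C_2,d)$. (For a stationary solution, cap the bound of that lemma at
$1$, take expectations and let $t\to\infty$.) A sum over unit intervals handles
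the first inequality in the definition of $\K_R$. The second one fails with
probability $O(1/R)$. For a stationary solution this is the maximal ergodic
inequality. For $\mu_T$ it follows from the one-sided Hardy--Littlewood
inequality: the set of $s\in[0,T]$ with $\sup_{t>0}t^{-1}\int_{s-t}^s|X|>R$ has
measure at most $R^{-1}\int_0^T|X|$.\qed

We now prove existence. Fix $S>0$, and let $m$ be the law on $C[-S,S]$ of a
Wiener process started from $0$ at time $-S-2$. On $\K_R$, both $X(-S-1)$ and the
drift on $[-S-1,S]$ are bounded. The law on $C[-S,S]$ of a Wiener process started
at time $-S-1$ from a point of a bounded set is at most a constant times $m$. So
Girsanov's theorem for the truncated drift and the Cauchy--Schwarz inequality
give, for Borel $A\subset C[-S,S]$,
\begin{equation}
\mu_T\{X|_{[-S,S]}\in A\}\le c_{R,S}\,m(A)^{1/2}+\eps(R)+(S+1)/T.\label{ac}
\end{equation}
Hence the sequence $\mu_1,\mu_2,\dots$ is tight. Let $\mu_{T_n}\to\mu$ weakly,
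with $T_n\to\infty$. Then $\mu$ is shift invariant and $\mu(\K_R)\ge1-\eps(R)$. By
\eqref{ac} and Lusin's theorem, $\E_{\mu_{T_n}}F\to\E_\mu F$ for every bounded
local Borel functional $F$.

Define $W(t)=X(t)-X(0)-\int_0^ta(\pi_\theta X)\,d\theta$. Fix $t>0$, $z\in\Rd$ and
a bounded local Borel $f$, and put
$$
F=f(\pi_0X)\big(e^{i(z,W(t))}-e^{-|z|^2t/2}\big).
$$
Then $\E_{\mu_T}F=0$. To pass to the limit we approximate $F$ by local
functionals. Let $a^L$ be the nearest-point projection of $a$ on the ball of
radius $L$. For large $L$, replacing $a$ by $a^L$ changes $F$ only on an event of
small probability, uniformly over $\mu$ and all $\mu_T$.

Next let $a_s(x)=a^L(x(\cdot\vee(-s)))$, and let $F_s$ be $F$ with $a_s$ in place
of $a$. If $x\in\K_R$, then $x(\cdot\vee0)\in\K_R$, and so
$\int_0^S|a^L-a_s|^2(\pi_sx)\,ds\le V_R(S)$. A bounded shift changes $\mu_T$ by
$O(1/T)$ in total variation. Therefore, uniformly in $\theta\in[0,t]$,
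$$
\frac1S\int_0^S\E_{\mu_T}|a^L-a_s|^2(\pi_\theta X)\,ds\le
\frac{V_R(S)}S+4L^2\eps(R)+O(1/T).
$$
The same holds for $\mu$ without the last term. Choosing $L$, then $R$, then $S$
large, we make the local functional $S^{-1}\int_0^SF_s\,ds$ as close to $F$ as we
like in $L^1(\mu)$ and in $L^1(\mu_T)$ for all large $T$. Thus $\E_\mu F=0$.

By shift invariance, $W(u+t)-W(u)$ is under $\mu$ a centered Gaussian vector with
covariance $tI$, independent of $\sigma_{(-\infty,u]}(X)$. This $\sigma$-algebra
contains $\sigma_{(-\infty,u]}(dW)$. Hence $\mu$ is a stationary solution.

\medskip
We pass to uniqueness. By Lemma \ref{temp} and uniqueness in law, under any
stationary solution the conditional law of the future, given the past $x$, is
$P_x$. The next lemma says that $P_x$ and $P_y$ stay comparable for a time of
infinite mean. Below, $\F_n$ is the natural filtration of $C_+$.

\lemm\label{stop}{\it For every $r>0$ there are $K\ge1$ and $c>0$ with the
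following property. For $x,y\in\K_r^-$ there are stopping times
$\tau,\tau':C_+\to\{1,2,\dots,\infty\}$, jointly measurable in $(x,y,\omega)$, such
that for every $n\ge1$ and every Borel $f\ge0$ depending only on
$\omega|_{[1,n]}$,
\begin{gather}
K^{-1}\E_{P_y}[f;\tau'>n]\le\E_{P_x}[f;\tau>n]\le K\,\E_{P_y}[f;\tau'>n],
\label{compare}\\
P_x\{\tau>n\}\ge c/(n+2).\label{long}
\end{gather}}

\proof Put $w=y(0)-x(0)$ and $\Psi\omega(t)=\omega(t)+w(1-t)_+$. Let $Q$ be the
image of $P_y$ under $\Psi^{-1}$. Under $P_x$ and $Q$ the coordinate process starts
at $x(0)$ and has the respective drifts
$$
\alpha(t)=a(\pi_t(x\cat\omega)),\qquad
\beta(t)=a(\pi_t(y\cat\Psi\omega))+w\mathbf 1_{\{t<1\}}.
$$
Let $L_n$ be a jointly measurable version of the density $dP_x/dQ$ on $\F_n$.
Define
$$
\tau=\inf\{n\ge1:L_n\notin[K^{-1},K]\},\qquad\tau'=\tau\circ\Psi^{-1}.
$$
Since $\Psi$ does not change a path after time $1$, \eqref{compare} holds for any
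$K$. It remains to choose $K$ so that \eqref{long} holds. No constant below
depends on $x,y\in\K_r^-$.

Let $\widetilde P$ be the law of the process started at $x(0)$ with drift $\alpha$
for $t<1$ and $(\alpha+\beta)/2$ for $t\ge1$. It is constructed in the same way as
$P_x$, and Lemma \ref{tail} applies to it. Let $B$ be its driving Wiener process,
and put
$$
N_t=\int_0^t(\alpha-\beta,dB),\qquad
\rho=\inf\{t\ge0:|\omega(t)|\ge(R-2r)\log(e+t)\}.
$$
Summing the bound of Lemma \ref{tail} over unit intervals, we can fix $R>3r$ such
that
\begin{equation}
\E_{\widetilde P}[2+\rho;\ \rho<\infty]\le1/2.\label{rho}
\end{equation}
The paths $x\cat\omega$ and $y\cat\Psi\omega$, stopped at $\rho$, lie in $\K_R$. We
use condition 3 on $[0,1]$ and, if $\rho>1$, condition 1 for these paths shifted
by $1$. This gives $c_3>0$ and $\eta\in(0,1)$ such that
\begin{equation}
\langle N\rangle_{t\wedge1}\le c_3,\qquad
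\langle N\rangle_t\le c_3+8(1-\eta)\log(2+t),\qquad t\le\rho.\label{qv}
\end{equation}

Choose $\theta>0$ so small that \eqref{qv} implies
$\theta^2\langle N\rangle_t/2\le\eta\log(2+t)$ for $t\le\rho$. Let $\zeta$ be the
first time when $|N|=\pi/(2\theta)$, and let $G_n=\{\zeta\wedge\rho>n\}$. The
process $\cos(\theta N_t)\exp(\theta^2\langle N\rangle_t/2)$, stopped at
$\zeta\wedge\rho\wedge n$, is a bounded $\widetilde P$-martingale, and the cosine
vanishes at $\zeta$. By \eqref{rho},
\begin{equation}
1\le\tfrac12+(2+n)^\eta\,\widetilde P(G_n).\label{ball}
\end{equation}

On $\F_n$, $n\ge1$, Girsanov's formula gives
$$
\log L_n=N_n+\tfrac12\langle N\rangle_1,\qquad
\log\frac{dP_x}{d\widetilde P}=
\tfrac12(N_n-N_1)-\tfrac18(\langle N\rangle_n-\langle N\rangle_1).
$$
Take $\log K=\pi/(2\theta)+c_3/2$. The first identity shows that $\tau>n$ a.s.\ on
$G_n$. The second, with \eqref{qv} and \eqref{ball}, gives
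$$
P_x(G_n)\ge e^{-\pi/(2\theta)-c_3/8}(2+n)^{-(1-\eta)}\cdot\tfrac12(2+n)^{-\eta},
$$
which is \eqref{long}.\qed

Suppose that $\mu'\ne\mu''$ are stationary solutions, and put
$\bar\mu=(\mu'+\mu'')/2$. The density $p=d\mu'/d\bar\mu$ is shift invariant.
Approximating it by local functionals and shifting them, we see that it is
measurable with respect to $\sigma_{(-\infty,0]}(X)$ up to null sets. So
$\mu=\bar\mu(\cdot\,|\,p>1)$ and $\nu=\bar\mu(\cdot\,|\,p<1)$ are mutually singular
shift invariant measures, with the same conditional laws $P_x$.

Fix $r$ such that $\{\pi_0X\notin\K_r^-\}$ has probability at most $1/4$ under both
measures, and take $K,c$ from Lemma \ref{stop}. Let $\delta>0$. By singularity,
there are an integer $l$ and a Borel set $H\subset C_-$, depending only on the
segment $[-l,0]$, such that
$$
\mu\{\pi_0X\notin H\}\le\delta,\qquad\nu\{\pi_0X\in H\}\le\delta.
$$

Take independent processes $X$ and $Y$ with laws $\mu$ and $\nu$, and a large
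integer $T$. We read the two paths with integer pointers $u,u'$, both starting at
$0$. While $\max(u,u')<T$, we repeat the following step. If
$\pi_uX\notin\K_r^-$, we increase $u$ by $1$. Otherwise, if
$\pi_{u'}Y\notin\K_r^-$, we increase $u'$ by $1$. Otherwise we make a {\it trial}:
with $\tau,\tau'$ corresponding to $x=\pi_uX$ and $y=\pi_{u'}Y$, we increase $u$
by $\tau(X(u+\cdot))\wedge T$ and $u'$ by $\tau'(Y(u'+\cdot))\wedge T$.

The pointers always stay below $2T$. The event that they equal $(i,j)$ after a
given number of steps belongs to
$\sigma_{(-\infty,i]}(X)\vee\sigma_{(-\infty,j]}(Y)$. Hence at the start of each
trial the two futures have conditional law $P_x\otimes P_y$.

Let $J$ be the number of trials, and let $Z,Z'$ be the total increases of $u,u'$
during trials. By \eqref{compare} with $f=1$ and by \eqref{long},
$$
\E Z'\le K\,\E Z,\qquad 2T\ge\E Z\ge m_T\,\E J,\qquad
m_T=\sum_{n=1}^{T-1}\frac c{n+2}\to\infty.
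$$
The mean number of steps which are not trials is at most $T/4+T/4$, and one
pointer ends at or beyond $T$. So $\E(Z+Z')\ge T/2$, and
\begin{equation}
\E Z\ge\frac T{2(K+1)}.\label{lower}
\end{equation}

On the other hand, $Z$ counts the positions $u+n$, $0\le n<\tau\wedge T$, over all
trials, where $u$ is the start of the trial. At most $(l+1)J$ of them have
$n\le l$. The mean number of those with $\pi_{u+n}X\notin H$ is at most $2T\delta$.
By \eqref{compare}, the mean number of those with $n>l$ and $\pi_{u+n}X\in H$ is at
most $K$ times the corresponding mean for $Y$, hence at most $2KT\delta$. Therefore
$$
\E Z\le2T\Big(\frac{l+1}{m_T}+(K+1)\delta\Big).
$$
Taking first $\delta$ small and then $T$ large, we contradict \eqref{lower}.
This proves Theorem~\ref{main}.

\section{Proof of sharpness.}

It is enough to prove the two parts of Theorem \ref{sharp} for $d=1$ and $d=2$,
since independent Ornstein--Uhlenbeck coordinates can be added. Both parts use
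the following lemma.

\lemm\label{limit}{\it Let an odd functional $b$ be a uniform limit of bounded
continuous local functionals $b^N$, and let $f:C_-\to[-1,1]$ be odd and
continuous. Suppose that for each $N$ the stationary solution with drift
$-x(0)+b^N(x)$ satisfies $P\{f(\pi_0X)=1\}\ge3/4$. Then the equation with drift
$-x(0)+b(x)$ has more than one stationary solution.}

\proof The stationary solutions for $b^N$ exist by Theorem \ref{main}. They
satisfy \eqref{exptail} uniformly in $N$, and their drifts are at most
$|x(0)|+\mbox{const}$ in norm. So the laws of $(X,W)$ are tight. By continuity and
uniform convergence, any limit point is a stationary solution for $b$, with
$\E f(\pi_0X)\ge1/2$. The law of $(-X,-W)$ is then a different one.\qed

Put $\phi(u)=\max(-1,\min(1,u))$ and $\psi(u)=\max(0,\phi(u))$. For a path $x$, let
$Y(t)=x(t)+\int_0^tx(s)\,ds$. We shall define $b(t)=b(\pi_tx)$ in terms of the
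increments of $Y$ before time $t$. Along a solution, $dY=b\,dt+dW$.

\medskip
{\bf Proof of Theorem \ref{sharp}, part 1.} Level $k$ of the construction stores a
sign by a majority rule over a window of length $T_k$. Its amplitude $A_k$ is just
large enough to keep the sign for a time $T_{k+1}$. At rare marked times, level
$k+1$ overwrites this sign with its own by a short pulse.

The index $k$ runs over $k\ge k_0$, where $k_0$ is large. Put
\begin{gather*}
T_k=\exp(k^{10}),\qquad l_k=T_k/k^8,\qquad\lambda_k=T_{k+1}/T_k,\\
q_k=\sqrt{2\log\lambda_k}+2,\qquad A_k=\frac{q_k}{(1-3/k)\sqrt{T_k}}.
\end{gather*}
Then $A_k^2T_k\sim20k^9$ and $A_k^2l_k\sim20k$. The ratios $A_{k+1}/A_k$ and
$A_{k-1}l_{k-1}/(A_kl_k)$ decay faster than any power of $k$.

Let $\xi(s)=W(s)-W(s-1)$ and $p(h)=P\{\max_{[0,1]}\xi\ge h\}$. Apply the
Cameron--Martin formula to a constant drift $\Delta$ on $[-1,1]$, and split
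according to whether the increment over $[-1,1]$ exceeds $\Delta^{-1/2}$. For small
$\Delta>0$ and all $h$ this gives
$$
p(h)\le p(h-\Delta)\le e^{\sqrt\Delta}p(h)+e^{-1/(5\Delta)}.
$$
So $p$ is continuous, and we can choose $h_k$ such that
\begin{equation}
p(h_k)=k/T_{k+1},\qquad p(h_k-4e^{-k})\le2k/T_{k+1}.\label{hk}
\end{equation}

Set $n_{k_0-1}=0$ and define, by induction on $k$,
\begin{align*}
Y_k(t)&=Y(t)-\sum_{k_0\le j<k}\int_0^tb_j(s)\,ds,\qquad
S_k(t,u)=\frac{Y_k(t)-Y_k(t-u)}{A_ku},\\
z_k(t)&=e^k\big(|Y_k(t)-Y_k(t-1)|-h_k\big),\qquad
m_k(t)=\max_{[t-l_k,t]}\psi(z_k+3),\\
n_k(t)&=m_k(t)\,\psi\Big(2-\frac1{k^4l_k}\int_{t-T_{k+1}}^tm_k(s)\,ds\Big),\\
r_k(t)&=\psi\big(z_k(t-l_k)+2\big)\,\phi\big(S_k(t,l_k)\big),\\
\chi_k(t)&=\phi\Big(k\Big[S_k(t,T_k)+3\max_{[t-T_k,t]}r_k
+3\min_{[t-T_k,t]}r_k\Big]\Big),\\
b_k(t)&=A_k\chi_k(t)+4A_{k-1}n_{k-1}(t)\chi_k(t).
\end{align*}
Here $\chi_k$ is the stored sign, $z_k$ detects the markers, $n_k$ switches on the
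pulse sent to level $k$, and $r_k$ reads it. Put $b=\sum_kb_k$. The series converges
uniformly. Each $b_k$ is odd and continuous, and both terms of $b_k(t)$ depend only
on the path on $[t-D_k,t]$, where $D_k=\sum_{k_0\le j\le k}(T_j+l_j+1)\sim T_k$.

For any path and any interval $I$ of length at most $T_{k+1}$,
\begin{equation}
\int_In_k(s)\,ds\le2k^4l_k.\label{duty}
\end{equation}
Indeed, if $t$ is the supremum of the points of $I$ where $n_k>0$, then the left
side is at most $\int_{t-T_{k+1}}^tm_k\le2k^4l_k$.

We estimate $V_\infty$. Let two paths agree on $\R_+$, and let $D_{j-1}<T\le D_j$.
The terms of level $k$ coincide for the two paths after time $D_k$. So on
$(D_{k-1},D_k]$ the two values of $\sum_iA_i\chi_i$ differ by at most
$(2+o(1))A_k$. The squared $L^2[0,T]$ norm of this difference is at most
$$
\sum_{k\le j}(4+o(1))A_k^2T_k=(8+o(1))j^{10}.
$$
By \eqref{duty}, the difference of the terms $4A_{k-1}n_{k-1}\chi_k$ has norm
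$O(k^{5/2})$. These norms add up to $O(j^{7/2})$ over $k\le j+1$. The terms with
$k>j+1$ contribute $O(A_{j+1}\sqrt{D_j})=o(1)$. Since $\log T\sim j^{10}$, the
triangle inequality gives $V_\infty(T)\le(8+o(1))\log T$.

Next we define good events for the noise. Let $J_k=[-T_{k+1},0]$ and
$$
\mathcal M_k=\{s\in[-3T_{k+1},0]:|\xi(s)|\ge h_k-4e^{-k}\}.
$$
Let $E_k$ be the event that the following four statements hold:

(a) $|W(t)-W(t-T_k)|\le(1-3/k)A_kT_k$ for all $t\in J_k$;

(b) $\xi(s_0)\ge h_k$ for some $s_0\in[-T_{k+1}/2,-T_{k+1}/4]$;

(c) $\mathcal M_k$ meets at most $k^4/2$ of the intervals $[i,i+1]$,
$i\in\mathbb Z$;

(d) $|W(s+l_k)-W(s)|\le A_kl_k$ for all $s\in\mathcal M_k$.

By scaling, (a) fails with probability $P\{\max_{[0,\lambda_k]}|\xi|>q_k\}$. Cover
$[0,\lambda_k]$ by intervals of length $1/(4q_k^2)$. On each of them, $\xi$ moves
from its initial value by more than $1$ with probability at most $4e^{-q_k^2/2}$.
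So (a) fails with probability
$O(q_k^2\lambda_ke^{-(q_k-1)^2/2})=O(q_k^2e^{-q_k})$.

The restrictions of $\xi$ to the intervals $[2i,2i+1]$ are independent, so by
\eqref{hk} statement (b) fails with probability at most $e^{-k/9}$. The mean number
of intervals counted in (c) is $O(k)$, so (c) fails with probability $O(k^{-3})$.

For (d), let $s\in[i,i+1]$ and split the increment at time $i+1$. The first part
exceeds $A_kl_k/2$ in modulus, for some $i$ and $s$, with probability
$O(T_{k+1}e^{-(A_kl_k)^2/8})$. The maximum over $s\in[i,i+1]$ of the modulus of the
second part is independent of the event that $\mathcal M_k$ meets $[i,i+1]$. It
exceeds $A_kl_k/2$ with probability at most $2e^{-A_k^2l_k/8}\le2e^{-k}$. So (d)
fails with probability $O(ke^{-k})$. Altogether,
$P(\bigcap_{k\ge k_0}E_k)\ge3/4$ for large $k_0$.

Now let $b^N=\sum_{k\le N}b_k+4A_Nn_N$, and consider its stationary solution, with
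the convention $\chi_{N+1}\equiv1$. We claim that for $k_0\le k\le N$,
\begin{equation}
\mbox{on }E_k,\qquad\chi_{k+1}=1\mbox{ on }J_k\quad\Longrightarrow\quad
\chi_k=1\mbox{ on }J_{k-1}.\label{step}
\end{equation}

Assume $E_k$ and $\chi_{k+1}=1$ on $J_k$. The drift of $Y_k$ is
$$
A_k\chi_k+4A_kn_k\chi_{k+1}+4A_{k-1}n_{k-1}\chi_k+O(A_{k+1}).
$$
Its modulus is less than $e^{-k}$, so
\begin{equation}
\big|z_k(s)-e^k(|\xi(s)|-h_k)\big|\le1.\label{z}
\end{equation}
We bound the third term of the drift by \eqref{duty}. For $u\in\{l_k,T_k\}$ and
$[t-u,t]\subset J_k$ this gives
\begin{equation}
S_k(t,u)\ge\frac1u\int_{t-u}^t(\chi_k+4n_k)\,ds
-\frac{|W(t)-W(t-u)|}{A_ku}-\frac1k.\label{S}
\end{equation}

By \eqref{z}, on $[-2T_{k+1},0]$ the function $m_k$ vanishes outside
$\mathcal M_k+[0,l_k]$. By (c), this set has measure at most $k^4l_k$. Hence
$n_k=m_k$ on $J_k$.

Let $t\in[-T_{k+1}+T_k,0]$ and $z_k(t-l_k)>-2$. Then $n_k=1$ on $[t-l_k,t]$ and
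$t-l_k\in\mathcal M_k$. By \eqref{S} and (d), $S_k(t,l_k)\ge3-1-1/k\ge1$. It follows
that $r_k\ge0$ on $[-T_{k+1}+T_k,0]$. Moreover, $z_k(s_0)\ge-1$ by (b), so
$r_k(t_0)=1$ at $t_0=s_0+l_k$.

For $t\in[t_0,0]$, \eqref{S} and (a) give
$$
S_k(t,T_k)\ge\frac1{T_k}\int_{t-T_k}^t\chi_k\,ds-1+\frac2k.
$$
So the argument of $\phi$ in the definition of $\chi_k(t)$ is at least $2$ in two
situations: when $t\le t_0+T_k$, because the maximum of $r_k$ is then $1$, and when
$\chi_k=1$ on $[t-T_k,t]$. This argument is continuous in $t$. Hence $\chi_k=1$ on
all of $[t_0,0]\supset J_{k-1}$, and \eqref{step} is proved.

By downward induction, $\chi_{k_0}(0)=1$ on $\bigcap_kE_k$. Lemma \ref{limit} with
$f=\chi_{k_0}(0)$ completes the proof.\qed

{\bf Proof of Theorem \ref{sharp}, part 2.} With $v(t)=O(t^{-1/2})$, a sign passed
from one scale to the next would be corrupted with a probability that does not
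tend to zero. We therefore pass on the size of the accumulated evidence $M_j$, and
not only its sign.

Let $T_j=9^jT_0$, with any $T_0>0$, and $I_j(t)=[t-2T_j,t-T_j)$. Let $e_j$ be the
first basis vector of $\R^2$ for odd $j$, and the second one for even $j$. Put
$M_0=0$ and, for $j\ge1$,
\begin{align*}
M_j(t)&=\frac1{T_j}\int_{I_j(t)}M_{j-1}(s)\,ds+
\frac1{\sqrt{T_j}}\int_{I_j(t)}
\Big(e_j,\ dY(s)-\sum_{i=1}^{j-2}\frac{u_i(s)e_i}{\sqrt{T_i}}\,ds\Big),\\
u_j(t)&=8\,\phi\Big(\frac{M_{j+1}(t)-M_{j-1}(t)}8\Big),\qquad
b(t)=\sum_{j\ge1}\frac{u_j(t)e_j}{\sqrt{T_j}}.
\end{align*}
The formula for $M_j$ involves only $M_0,\dots,M_{j-1}$, so the definition is not
circular. All these functionals are odd and continuous. The memory length of
$u_j$ is at most $2\sum_{i=1}^{j+1}T_i\le\frac{81}4T_j$. Hence
$$
v(t)\le\sum_{j:\ 81T_j/4>t}16\,T_j^{-1/2}\le
16\cdot\tfrac32\cdot\tfrac92\,t^{-1/2}=108\,t^{-1/2}.
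$$

Define $b^N$ by keeping the terms $j\le N$ and replacing $M_{N+1}$ by the constant
$4(N+1)$. Consider the stationary solution for $b^N$, and put
$\xi_j(t)=T_j^{-1/2}\int_{I_j(t)}(e_j,dW)$. The terms of $b^N$ whose index has
parity opposite to $j$ are orthogonal to $e_j$. Those with indices $j+2,j+4,\dots$
change $M_j$ by at most $8\sum_{m\ge1}9^{-m}=1$. So for $1\le j\le N$,
\begin{equation}
\Big|M_j(t)-\xi_j(t)-\frac1{T_j}\int_{I_j(t)}(M_{j-1}+u_j)\,ds\Big|\le1.\label{M}
\end{equation}

Put $\delta_j=4j-M_j$, so that $\delta_0=\delta_{N+1}=0$. By the definition of $u_j$,
$$
M_{j-1}+u_j\ge\min(M_{j+1},M_{j-1}+8)=4j+4-\max(\delta_{j-1},\delta_{j+1}).
$$
With \eqref{M} and Jensen's inequality, this gives
\begin{equation}
e^{\delta_j(t)}\le e^{-3-\xi_j(t)}\,\frac1{T_j}\int_{I_j(t)}
\big(e^{\delta_{j-1}(s)}+e^{\delta_{j+1}(s)}\big)\,ds,\qquad1\le j\le N.\label{rec}
\end{equation}

Iterate \eqref{rec} from $(j_0,t_0)=(1,0)$, stopping a branch when its level
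reaches $0$ or $N+1$. A sequence of levels $j_0,\dots,j_n$ with steps $\pm1$
contributes an average, over non-random times $t_{i+1}\in I_{j_i}(t_i)$, of
\begin{equation}
\exp\big(-3n-\Xi+\delta_{j_n}(t_n)\big),\qquad
\Xi=\sum_{i<n}\xi_{j_i}(t_i).\label{term}
\end{equation}

Intervals $I_{j_i}(t_i)$ of the same level are disjoint, because
$t_{i'}\le t_i-T_{j_i}$ for $i'>i$. Therefore the covariances of one term of $\Xi$
with all the terms lying $m$ levels higher add up to at most $3^{-m}$. Thus $\Xi$ is
a centered Gaussian variable with
\begin{equation}
\E\,\Xi^2\le n\Big(1+2\sum_{m\ge1}3^{-m}\Big)=2n,\qquad
\E e^{-2\Xi}\le e^{4n}.\label{gauss}
\end{equation}
By the Cauchy--Schwarz inequality, the mean of \eqref{term} is at most
$e^{-n}(\E e^{2\delta_{j_n}(0)})^{1/2}$. The last factor equals $1$ for a stopped
branch. For the other branches it is bounded by a constant depending on $N$, since
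by \eqref{M} and induction each $M_j(0)$ is the sum of a Gaussian and a bounded
variable.

There are at most $2^n$ branches of length $n$. So the contribution of the
unstopped branches tends to $0$, and for every $N$
$$
\E e^{\delta_1(0)}\le\sum_{n\ge1}(2/e)^n<3,\qquad
P\{M_1(0)<1\}\le3e^{-3}<1/4.
$$
Lemma \ref{limit} with $f=\phi(M_1(0))$ completes the proof.\qed

{\bf Proof of Theorem \ref{discrete}.} For the example, take the alphabet
$\{-1,1\}^2$. Repeat the last construction in integer time, with sums in place of
integrals and the symbol $\omega_s$ in place of $dY(s)$. Choose the integer $T_0$ so
large that $|b|,|b^N|\le1/2$. Given the past, let the two coordinates of $\omega_t$
be independent with mean vector $b(t)$. This defines a regular $g$-function with
$\var_n\log g=O(n^{-1/2})$.

In the same way, $b^N$ defines a stationary Markov chain of finite order, for which
$\omega_s-b^N(s)$ plays the role of $dW(s)$. Given the past, its coordinates are
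independent and centered, and each ranges over an interval of length $2$. Since
$\Xi$ is a linear combination of them with non-random coefficients, Hoeffding's
lemma gives the exponential bound in \eqref{gauss}. Each $M_j$ is now bounded, and
the rest of the argument is unchanged. A weak limit point of these chains is a
$g$-measure with $\E\phi(M_1(0))\ge1/2$. Its image under $\omega\mapsto-\omega$ is a
different $g$-measure.

For uniqueness we use the following reduction, proved in
\cite[Section 2]{BCJO}. For two pasts whose last $B$ symbols agree, let $P,Q$ be the
laws of the next $(K-1)B$ symbols. If for some integers $K\ge2$ and $B_0$ the infimum
of $\sum\min(P,Q)$ over all such pairs and all $B\ge B_0$ exceeds $1/K$, then the
$g$-measure is unique.

Let $\var_n\log g\le cn^{-1/2}$ for large $n$, where $c^2<8$. Let $\ell_i$ be the
logarithm of the ratio of the two conditional probabilities of the $i$-th new
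symbol, and put $\Lambda=\sum\ell_i$. For large $B$ we have
$|\ell_i|\le c(B+i)^{-1/2}$, so $\sum\ell_i^2\le V:=c^2\log K$. Let $\widetilde P$ be
the law whose conditional probabilities are the arithmetic means of those of $P$
and $Q$. Then
$$
\min(P,Q)=\widetilde P\,e^{-|\Lambda|/2}\Big/\prod_i\cosh(\ell_i/2)\ge
\widetilde P\,e^{-|\Lambda|/2-V/8}.
$$
Under $\widetilde P$ the variables $2\tanh(\ell_i/2)$ are martingale differences. They
are at most $|\ell_i|$ in modulus and differ from $\ell_i$ by at most $|\ell_i|^3$.
Hence $\E_{\widetilde P}|\Lambda|\le\sqrt V+1$ for large $B$. By Jensen's inequality,
$$
\sum\min(P,Q)\ge K^{-c^2/8}\exp\big(-\tfrac c2\sqrt{\log K}-\tfrac12\big),
$$
and this exceeds $1/K$ for large $K$.\qed

\end{document}
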